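\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qbar}{\overline{\bb{Q}}}
\newcommand{\Zhat}{\widehat{\bb{Z}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GSp}{GSp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prty}[thm]{Property}
\numberwithin{equation}{section}

\title[Hyperelliptic Jacobians with exceptional primes]
{An asymptotic formula for hyperelliptic Jacobians with non-maximal Galois representations}
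\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 11F80 (primary), 11N36, 11R32 (secondary)}

\begin{document}

\begin{abstract}
Consider the hyperelliptic curves of genus $g\geq 2$ over $\bb{Q}$ with a rational Weierstrass point, ordered by height.
Call a prime $l$ exceptional for such a curve if the $l$-adic Galois image of its Jacobian is smaller than that of the generic curve.
For every $g$ we prove an asymptotic formula, with a power-saving error term, for the number of curves that have at least one exceptional prime.
Almost all of these curves have a rational point of order 2 on their Jacobian.
The corresponding formula for elliptic curves is due to Grant \cite{Grant}.
\end{abstract}

\maketitle

\section{Introduction}

There are on the order of $X^5$ elliptic curves $y^2=x^3+a_2x+a_3$ with integer coefficients $|a_2|\leq X^2$ and $|a_3|\leq X^3$.
Duke \cite{Duke} showed that only $o(X^5)$ of them have a prime $l$ for which the Galois representation on the $l$-torsion fails to be surjective.
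Grant \cite{Grant} then determined how many exceptions there are: their number is asymptotic to an explicit constant times $X^3$.

Duke's theorem has been extended in several directions. Jones \cite{Jones} and Zywina \cite{Zyw1} treated the adelic representation, and Wallace \cite{Wal} considered rational families of abelian surfaces.
Landesman, Swaminathan, Tao and Xu \cite{LSTX1,LSTX2} handled families with big monodromy in every dimension, including the hyperelliptic ones, and Zywina \cite{Zyw2} removed the condition on the monodromy.
All of these are upper bounds for the exceptional set. Recently Lupoian and Radi\v{c}evi\'c \cite{LR} counted one kind of exception exactly, namely odd genus 2 curves with a marked rational 3-torsion point.
We know of no analogue of Grant's formula, which allows all primes and all subgroups at once, in any dimension above 1. Here we prove one in every dimension.

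Fix $g\geq 2$, and put $n=2g+1$ and $m=g(2g+1)$. Let $\Cal{P}(X)$ be the set of polynomials
\[
 f=x^n+a_2x^{n-2}+\cdots+a_n\in\bb{Z}[x],\qquad |a_i|\leq X^i,
\]
with discriminant $\Delta(f)\neq 0$. Let $B(X)$ be the subset of minimal ones, meaning that no prime $p$ has $p^{2i}\mid a_i$ for all $i$.
Each hyperelliptic curve of genus $g$ over $\bb{Q}$ with a marked rational Weierstrass point has exactly one equation $y^2=f(x)$ with $f$ minimal, and this is the ordering used by Bhargava and Gross \cite{BG}.
We have $|B(X)|\asymp X^{m+2g}$.

Let $J_f$ be the Jacobian and let $\rho_f:G_\bb{Q}\to\GSp_{2g}(\Zhat)$ be the representation on its torsion.
The action on $J_f[2]$ factors through the permutations of the roots of $f$. Hence $\rho_f$ takes values in the preimage $G=\prod_l G_l$ of $S_n\subset\Sp_{2g}(\bb{F}_2)$, where $G_l=\GSp_{2g}(\bb{Z}_l)$ for odd $l$.
We call $l$ \emph{exceptional} for $f$ if $\rho_f(G_\bb{Q})$ does not project onto $G_l$.

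We cut $\Cal{P}(X)$ into lines along which only $a_n$ varies. A line has about $X^n$ points, and about $X$ of them are exceptional because $f$ has a rational root.
So every other cause of exceptional behavior, summed over all $l$, has to be shown to affect fewer points than the $n$-th root of the length of the line.
In Section \ref{sec-sieve} we set up a sieve on ramified primes which deals with covers of small degree, such as the one on which $\Delta(f)$ is a square.
In Section \ref{sec-general} we prove a Hilbert irreducibility theorem for arbitrary abelian schemes, with exponent $1/d$ for a cover of degree $d$ and polynomial dependence on the level.
The two are combined in Section \ref{sec-app}, with the following outcome.

\begin{thm}\label{main}
Let $g\geq 2$ and $\eps>0$, and let $E(X)$ be the set of $f\in B(X)$ that have an exceptional prime. Then
\begin{equation}\label{eq-main}
 |E(X)|=\frac{v_g}{\zeta(2m)}\,X^{m}+O_{g,\eps}\big(X^{m-\frac12+\eps}\big),
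\end{equation}
where $v_g>0$ is the volume of
\[
 \Omega=\{(r,a_2,\ldots,a_{n-1})\in\bb{R}\times[-1,1]^{n-2}:|r^n+a_2r^{n-2}+\cdots+a_{n-1}r|\leq 1\}.
\]
All but $O(X^{m-\frac12+\eps})$ members of $E(X)$ have a rational root, and only $O(X^{m-\frac{22}{27}+\eps})$ have an odd exceptional prime.
\end{thm}

The count does not depend on which of the usual definitions of an exception is used.

\begin{cor}\label{cor-main}
The right hand side of \eqref{eq-main} is also the number of $f\in B(X)$ satisfying any one of the following conditions:
\begin{enumerate}
 \item for some prime $l$, the Galois image on $J_f[l]$ is smaller than $G\bmod l$;
 \item the index $[G:\rho_f(G_\bb{Q})]$ exceeds its least possible value, which is $2$;
 \item $J_f(\bb{Q})$ has a non-zero torsion point;
 \item the Galois group of $f$ is not $S_n$.
\end{enumerate}
\end{cor}

The last item is an asymptotic form of van der Waerden's conjecture for the weighted box $|a_i|\leq X^i$.
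Our results are counting statements, over $\bb{Q}$ and for this family. They do not settle the higher-dimensional form of Serre's uniformity question.
Unless stated otherwise, $X\geq 3$, implied constants depend on $g$ and $\eps$, and $\eps$ may change from line to line. The notation is collected in Appendix \ref{notation}.

\subsection{Acknowledgments}
Several ideas are borrowed. The use of squarefull field discriminants and of the double discriminant is Bhargava's \cite{Bha}, and passing to a shortest generator of a field goes back to Schmidt \cite{Sch}.
In a weighted box these two give a bound of about the size of our main term. The further saving comes from applying Hilbert irreducibility inside the progressions that survive the sieve.
Varying the constant term and applying the determinant method to a resolvent is due to Dietmann \cite{Die}, and Fu \cite{Fu} has used the determinant method for one-parameter families of abelian varieties.
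Obtaining a large image from a place of toric rank one is Hall's idea \cite{Hall}.

\section{Sieve theory}\label{sec-sieve}

For $a=(a_2,\ldots,a_{n-1})$ put $F_a=x^n+a_2x^{n-2}+\cdots+a_{n-1}x$. We write $f=F_a+t$, so that $t=a_n$.
Let $\Lambda(X)$ be the set of $a\in\bb{Z}^{n-2}$ with $|a_i|\leq X^i$. Since $2+\cdots+(n-1)=m-1$, we have $|\Lambda(X)|\ll X^{m-1}$. Put
\begin{equation}\label{eq-disc}
 \Delta_a(t)=\Delta(F_a+t)=\pm n^n\prod_{F_a'(\xi)=0}\big(F_a(\xi)+t\big),
\end{equation}
where the $n-1$ critical points $\xi$ are counted with multiplicity. Let $\DD(a)$ be the discriminant of $\Delta_a$ with respect to $t$.
We say that $a$ is \emph{Morse} if $\DD(a)\neq 0$, that is, if $F_a$ has $n-1$ distinct critical values.

\subsection{The double discriminant}

\begin{lma}\label{lma-morse}
The number of $F_a+t\in\Cal{P}(X)$ for which $a$ is not Morse is $O(X^{m-1+\eps})$.
\end{lma}

\begin{proof}
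Fix $a_2,\ldots,a_{n-3}$. We claim that $\DD$ does not vanish on any complex line in the $(a_{n-2},a_{n-1})$-plane.
Such a line has the form $F+sq$ with $q=\alpha x^2+\beta x\neq 0$. Suppose that $\DD$ vanishes on it. We work over an algebraic closure of $\bb{C}(s)$, with the derivation $d/ds$.

Every critical point $\xi$ of $F+sq$ is simple. If $q'(\xi)\neq 0$, this follows by differentiating the equation $F'(\xi)+sq'(\xi)=0$ with respect to $s$.
If $q'(\xi)=0$, then $\alpha\neq 0$ and $\xi\in\bb{C}$, so $F''(\xi)+2\alpha s\neq 0$.
Therefore two distinct critical points $\xi,\eta$ have the same critical value. Differentiating this equality gives $q(\xi)=q(\eta)$, and hence also $F(\xi)=F(\eta)$.
The first equation forces $\alpha\neq0$ and $\eta=c-\xi$ with $c=-\beta/\alpha$. As $n$ is odd, the polynomial $F(x)-F(c-x)$ is non-zero, so $\xi,\eta\in\bb{C}$.
A critical point lying in $\bb{C}$ must be a root of $q'$. Thus $\xi=\eta$, a contradiction.

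So $\DD=0$ is a plane curve of bounded degree whose geometric components all have degree at least 2.
By Bombieri and Pila \cite{BP}, a component defined over $\bb{Q}$ has $O(T^{1/2+\eps})$ integer points in a square of side $T$, uniformly in its coefficients. Any other component has $O(1)$ rational points by B\'ezout's theorem.
Take $T=2X^{n-1}$. There are $O(X^{m-2n+2})$ choices of $a_2,\ldots,a_{n-3}$ and $O(X^n)$ choices of $t$, so the total is $O(X^{m-(n-3)/2+\eps})$. Since $n\geq 5$, this suffices.
\end{proof}

An odd prime $p$ is \emph{nodal} for $f$ if $f$ has exactly $n-1$ distinct roots in $\overline{\bb{F}}_p$.

\begin{lma}\label{lma-nodal}
\textup{(i)} If $p\nmid n$ and $F_a+t$ has at most $n-2$ distinct roots in $\overline{\bb{F}}_p$, then $p\mid\DD(a)$.

\textup{(ii)} The number of $f\in\Cal{P}(X)$ with no nodal prime is $O(X^{m-1+\eps})$.
\end{lma}

\begin{proof}
In (i), the greatest common divisor of $F_a+t$ and $F_a'$ modulo $p$ has degree at least 2. By \eqref{eq-disc}, $t$ is then a multiple root of $\Delta_a$ modulo $p$.

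For (ii) we may assume that $a$ is Morse, by Lemma \ref{lma-morse}. If $F_a+t$ has no nodal prime, then by (i) every prime factor of $\Delta_a(t)$ divides $Q=2n|\DD(a)|$.
The number of positive integers up to $Y$ with this property is at most
\[
 Y^\eps\prod_{p\mid Q}(1-p^{-\eps})^{-1}\ll (YQ)^\eps.
\]
Here we may take $Y,Q\leq X^{O(1)}$, and $\Delta_a$ takes each value at most $n-1$ times. So each $a$ contributes $O(X^\eps)$.
\end{proof}

\subsection{The ramification sieve}

For irreducible $f$ write $K_f=\bb{Q}[x]/(f)$. Let $\Cal{K}$ be a set of isomorphism classes of number fields of degree $n$. The notation $K_f\in\Cal{K}$ will include the condition that $f$ is irreducible.
We ask the following of $\Cal{K}$.

\begin{prty}\label{prty}
\textup{(i)} No $K\in\Cal{K}$ has a subfield other than $\bb{Q}$ and $K$.

\textup{(ii)} If $K\in\Cal{K}$ and $p>n$, then $v_p(\disc K)\neq 1$.

\textup{(iii)} If $a\in\Lambda(X)$ is Morse and $1\leq C\leq X^n$, then each residue class modulo $C$ contains $O\big(X^\eps(X^n/C)^{1/2}\big)$ integers $t$ with $|t|\leq X^n$ and $K_{F_a+t}\in\Cal{K}$.
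\end{prty}

Taken alone, (iii) allows $X^{n/2}$ points on each line. The sieve lowers this to $X^{1/2}$ on average.

\begin{thm}\label{thm-sieve}
If $\Cal{K}$ has Property \ref{prty}, then
\[
 |\{f\in\Cal{P}(X):K_f\in\Cal{K}\}|\ll X^{m-\frac12+\eps}.
\]
\end{thm}

We first count the polynomials whose field has large discriminant.

\begin{lma}\label{lma-large}
Suppose that $\Cal{K}$ has Property \ref{prty}, and let $c>0$. The number of $f\in\Cal{P}(Z)$ with $K_f\in\Cal{K}$ and $|\disc K_f|\geq cZ^{2(n-1)}$ is $O_c(Z^{m-\frac12+\eps})$.
\end{lma}

\begin{proof}
By Lemma \ref{lma-morse} we may assume that $f=F_a+t$ with $a$ Morse.
For $1\leq k\leq n-1$, let $C_k$ be the product of the primes $p>n$ with $v_p(\disc K_f)\geq k$. Then $C_{k+1}\mid C_k$, and $C_1=C_2$ by Property \ref{prty}(ii). Call this common value $C$.

A prime $p>n$ is tame in $K_f$, so the residue degrees above it add up to $n-v_p(\disc K_f)$. In particular $v_p(\disc K_f)\leq n-1$, and if $p\mid C_k$ then $f$ has at most $n-k$ distinct roots in $\overline{\bb{F}}_p$.
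The primes $p\leq n$ divide $\disc K_f$ to bounded powers. Therefore
\begin{equation}\label{eq-prod}
 C_1C_2\cdots C_{n-1}\gg Z^{2(n-1)}.
\end{equation}

Next we claim that, for $p>n$ and given $a_2,\ldots,a_{n-k}$, there are $O(1)$ possibilities for $f\bmod p$ with at most $n-k$ distinct roots.
Write $f=\prod_{i=1}^r(x-\alpha_i)^{e_i}$ over $\overline{\bb{F}}_p$, with distinct $\alpha_i$ and $r\leq n-k$. There are $O(1)$ choices for $r$ and the $e_i$.
By Newton's identities, the given coefficients determine the sums $\sum_i e_i\alpha_i^j$ for $1\leq j\leq r$.
The Jacobian of these $r$ equations is $\pm r!\prod_i e_i\prod_{i<j}(\alpha_i-\alpha_j)\neq0$. So $(\alpha_i)$ is an isolated solution, and there are at most $r!$ of those. This proves the claim.
By the Chinese remainder theorem, and because $C\leq Z^{O(1)}$, we obtain:
\begin{equation}\label{eq-classes}
 \text{given $C_k$ and $a_2,\ldots,a_{n-k}$, there are $O(Z^\eps)$ possible classes for $a_{n+1-k}$ modulo $C_k$.}
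\end{equation}

Suppose first that $C>Z^{n-1}$. By Lemma \ref{lma-nodal}(i), $C$ divides the non-zero integer $\DD(a)$, so $a$ determines $C$ up to $O(Z^\eps)$ choices.
By \eqref{eq-classes}, $t$ lies in $O(Z^\eps)$ classes modulo $C$. Each class contributes $O(Z^{1/2+\eps})$ values of $t$, by Property \ref{prty}(iii) if $C\leq Z^n$ and trivially otherwise.
Summing over $a$ gives $O(Z^{m-1/2+\eps})$.

Now suppose that $C\leq Z^{n-1}$. Given $C$, there are $O(Z^\eps)$ choices for the sequence $(C_k)$. Fix one, and choose $a_2,\ldots,a_{n-1},t$ in this order.
By \eqref{eq-classes} and Property \ref{prty}(iii), the number of $f$ is
\begin{equation}\label{eq-count}
 \ll Z^\eps\Big(\frac{Z^n}{C}\Big)^{1/2}\prod_{k=2}^{n-1}\Big(1+\frac{Z^{n+1-k}}{C_k}\Big).
\end{equation}
If $C_k\leq Z^{n+1-k}$ for all $k\geq 2$, then by \eqref{eq-prod} this is
\[
 \ll \frac{Z^{m-1+\frac n2+\eps}\,C^{1/2}}{C_1C_2\cdots C_{n-1}}\ll Z^{m-1+\frac n2-2(n-1)+\eps}\,C^{1/2}.
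\]
The sum of $C^{1/2}$ over $C\leq Z^{n-1}$ is $O(Z^{3(n-1)/2})$, so these sequences contribute $O(Z^{m-1/2+\eps})$.

Otherwise let $k\geq 2$ be least with $C_k>Z^{n+1-k}$, and put $u=n+1-k$. Then $3\leq k\leq n-1$.
Compare the factor of index $j$ in the product in \eqref{eq-count} with $Z^{n+1-j}$. We save a factor $C$ for $j=2$. We save a factor $Z^u$ for each $j$ with $3\leq j\leq k$, since $C_j\geq C_k>Z^u$.
So \eqref{eq-count} is
\[
 \ll Z^{m-1+\frac n2-u(k-2)+\eps}\,C^{-3/2}.
\]
The positive integers $u$ and $k-2$ have sum $n-1$, so $u(k-2)\geq n-2\geq n/2$. The sum over $C$ is therefore $O(Z^{m-1+\eps})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sieve}]
For $K\in\Cal{K}$, let $\Cal{O}_K^0$ be the lattice of integers of trace zero, normed by the largest absolute value of a conjugate.
It has rank $n-1$ and covolume $\asymp|\disc K|^{1/2}$. Let $\alpha$ be a shortest non-zero element and let $\lambda\geq1$ be its length. Minkowski's theorem gives $\lambda^{n-1}\ll|\disc K|^{1/2}$.

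Let $Z$ be the power of 2 with $Z/2<n\lambda\leq Z$. Since $\alpha\notin\bb{Q}$, Property \ref{prty}(i) shows that $K=\bb{Q}(\alpha)$.
The minimal polynomial of $\alpha$ lies in $\Cal{P}(Z)$, and $|\disc K|\gg Z^{2(n-1)}$. By Lemma \ref{lma-large}, there are $O(Z^{m-1/2+\eps})$ fields $K$ with a given value of $Z$.

A polynomial $f\in\Cal{P}(X)$ with $K_f\cong K$ is determined by a root in $\Cal{O}_K^0$, and this root has length at most $2X$.
If such an $f$ exists then $\lambda\leq 2X$, so $Z\ll X$. Distinct lattice points are at distance at least $\lambda$, so there are $O((X/Z)^{n-1})$ such $f$. The total is
\[
 \ll\sum_{Z=2^j\ll X}Z^{m-\frac12+\eps}\Big(\frac XZ\Big)^{n-1}\ll X^{m-\frac12+\eps},
\]
because $m-\frac12>n-1$.
\end{proof}

\subsection{Polynomials with a rational root}

\begin{lma}\label{lma-root}
The number of $f\in B(X)$ with a rational root is $v_gX^m/\zeta(2m)+O(X^{m-1})$.
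\end{lma}

\begin{proof}
For $Y\geq 1$, let $R(Y)$ be the number of $f\in\Cal{P}(Y)$ with a rational root. Such a root $r$ is an integer, and $f=F_a-F_a(r)$.
The pairs $(r,a)$ with $a\in\Lambda(Y)$ and $|F_a(r)|\leq Y^n$ are the lattice points of the region obtained from $\Omega$ by stretching the coordinates by $Y,Y^2,\ldots,Y^{n-1}$.
The set $\Omega$ is semi-algebraic and contains a neighborhood of the origin. It is bounded, since $|r|\leq 2$ on it.
By Davenport's lemma \cite{Dav}, the number of pairs is $v_gY^m+O(Y^{m-1})$.

Each $a$ has at most $n-1$ values of $t$ with $\Delta_a(t)=0$, so $O(Y^{m-1})$ pairs give $\Delta(f)=0$.
A polynomial with two integer roots is $(x-r)(x-r')h$, where $h$ is monic of degree $n-2$ and its second coefficient is $r+r'$.
All the roots are $O(Y)$, so there are $O(Y^2Y^{2+\cdots+(n-2)})=O(Y^{m-1})$ of these. Hence $R(Y)=v_gY^m+O(Y^{m-1})$.

Each $f$ arises from a unique minimal polynomial by a unique scaling $a_i\mapsto d^{2i}a_i$ with $d\geq 1$, and scaling preserves the existence of a rational root.
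By M\"obius inversion the required number is $\sum_{d\leq\sqrt X}\mu(d)R(X/d^2)$, which gives the result.
\end{proof}

\section{General machinery}\label{sec-general}

This section does not use hyperelliptic curves. We write $h$ for the absolute logarithmic height. The height of a polynomial is the projective height of its vector of coefficients.

\subsection{The determinant method}

The next estimate is of a known type; see \cite{Walk,PS,CDHNV}. We need polynomial dependence on the degree, so we include a short proof by the $p$-adic method of Heath-Brown \cite{HB}.

\begin{lma}\label{lma-det}
Let $\Phi\in\bb{Z}[t,y]$ have degree $d\geq 1$ in $y$ and be irreducible over $\bb{Q}(t)$. Let $T\geq 1$.
Suppose that $H\geq 2$ bounds $\log T$, the total degree of $\Phi$, and the logarithms of the absolute values of its coefficients.
Then the number of integers $|t|\leq T$ for which $\Phi(t,y)$ has a rational root is at most $H^{O(1)}T^{1/d}$, with an absolute implied constant.
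\end{lma}

\begin{proof}
Let $\phi_d(t)$ be the leading coefficient of $\Phi$. We discard its zeros and replace $\Phi$ by $\phi_d^{d-1}\Phi(t,y/\phi_d)$, and $H$ by a fixed power of $H$. So we may assume that $\Phi$ is monic in $y$.
The rational roots are then integers of absolute value at most $Y$, where $\log Y\leq H^{O(1)}$.

Let $\delta(t)\neq0$ be the discriminant of $\Phi$ with respect to $y$, and discard its $H^{O(1)}$ zeros. For the remaining $t$, the integer $\delta(t)$ has $H^{O(1)}$ prime factors.
By Chebyshev's estimates there is a set of $H^{O(1)}$ primes $p$, each satisfying $3T^{1/d}<p\leq H^{O(1)}T^{1/d}$, such that every one of these values $\delta(t)$ is prime to some $p$ in the set.
For each $p$ there are at most $pd$ solutions $(t_0,y_0)$ of $\Phi\equiv0\pmod p$ with $p\nmid\delta(t_0)$. It suffices to show that the integer points reducing to one such solution give $H^{O(1)}$ values of $t$.

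Let $k\geq1$, and consider the $s=kd$ monomials $t^iy^j$ with $0\leq i<k$ and $0\leq j<d$. Let $D$ be the determinant of their values at $s$ of these points.
Write $t=t_0+pz$. By Hensel's lemma, $y$ is given at all of the points by one power series in $pz$ with coefficients in $\bb{Z}_p$, and the same then holds for each monomial.
When $D$ is expanded in these series, only terms involving $s$ distinct powers of $pz$ survive. So $D$ is divisible by
\[
 p^{s(s-1)/2}>3^{s(s-1)/2}\,T^{s(k-1)/2},
\]
where we used $s-1\geq d(k-1)$. On the other hand, $|D|\leq s^s\,T^{s(k-1)/2}\,Y^{sd}$.
Choose $k\leq H^{O(1)}$ so that $3^{(s-1)/2}\geq sY^d$. Then every such $D$ is zero.

Hence a non-zero $\bb{Q}$-linear combination $\Psi$ of the monomials vanishes at all of the points. This is also true if there are fewer than $s$ points.
Since $\Psi$ has degree less than $d$ in $y$, its resultant with $\Phi$ is a non-zero polynomial in $t$. It has degree $H^{O(1)}$ and vanishes at every $t$ that occurs.
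\end{proof}

\subsection{The general theorem}

Let $U$ be a non-empty affine open subset of $\bb{A}^r\times\bb{A}^1$ over $\bb{Q}$, and let $A\to U$ be an abelian scheme of relative dimension $g$. In this subsection implied constants depend only on $A\to U$.
Let $a\in\bb{Z}^r$ be such that the line $\{a\}\times\bb{A}^1$ meets $U$. For $N\geq 2$, let $L_{a,N}$ be the $N$-torsion field of the generic fiber over this line, and put
\[
 G_{a,N}=\Gal(L_{a,N}/\bb{Q}(t))\subset\GL_{2g}(\bb{Z}/N\bb{Z}).
\]
If $(a,t)\in U(\bb{Q})$, the Galois image on $A_{a,t}[N]$ is a decomposition group in $G_{a,N}$. It is well defined up to conjugacy.

\begin{thm}[Hilbert irreducibility]\label{thm-general}
Suppose that the coordinates of $a$ are at most $X$ in absolute value, and let $1\leq C\leq T\leq X$. Let $M$ be a subgroup of index $d$ in $G_{a,N}$.
Then each residue class modulo $C$ contains
\[
 \ll (N\log X)^{O(1)}\Big(\frac TC\Big)^{1/d}
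\]
integers $t$ such that $|t|\leq T$, $(a,t)\in U$, and the Galois image on $A_{a,t}[N]$ lies in a conjugate of $M$.
\end{thm}

The main point is to find a resolvent for $M$ of small degree and height.

\begin{lma}\label{lma-res}
In the setting of Theorem \ref{thm-general}, the fixed field of $M$ is generated over $\bb{Q}(t)$ by a root of an irreducible $\Phi\in\bb{Z}[t,y]$ of total degree $N^{O(1)}$ and height at most $N^{O(1)}\log X$.
\end{lma}

\begin{proof}
Fix an embedding $A\subset\bb{P}^e\times U$ given by a symmetric, relatively very ample line bundle.
The theorem of Silverman and Tate (\cite[Theorem A]{Sil}, see also \cite[Theorem A.1]{DGH}) says that on the fiber over $u\in U(\Qbar)$ the naive and canonical heights differ by $O(1+h(u))$.
So the torsion points of that fiber have height $O(1+h(u))$.

Write $L=L_{a,N}$ and $\Gamma=G_{a,N}$, so that $|\Gamma|\leq N^{4g^2}$.
Let $z_1,\ldots,z_R\in L$ be the ratios of non-zero coordinates of the $N$-torsion points of the generic fiber. They generate $L$ over $\bb{Q}(t)$, they are permuted by $\Gamma$, and $R\ll N^{2g}$.

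A product of fewer than $|\Gamma|$ non-zero linear forms cannot vanish on all of $\{0,\ldots,|\Gamma|\}^R$.
So there are integers $0\leq c_i\leq|\Gamma|$ such that $z=\sum c_iz_i$ is moved by every non-trivial element of $\Gamma$.
The polynomials $\prod_{\sigma\in\gamma M}(x-\sigma z)$ attached to the $d$ cosets $\gamma M$ are then distinct, and they are monic of degree $|M|$.
Hence for some integer $0\leq c_0\leq|\Gamma|$, the element
\[
 w=\prod_{\sigma\in M}(c_0-\sigma z)
\]
has stabilizer exactly $M$. Let $\Phi=\sum_{i=0}^d\phi_i(t)y^i$ be its minimal polynomial, scaled so that the $\phi_i$ are coprime in $\bb{Z}[t]$. Put $D=\max_i\deg\phi_i$.

For all but finitely many $\tau\in\Qbar$, at a place of $L$ above $t=\tau$ the $z_i$ specialize to coordinate ratios of torsion points of $A_{a,\tau}$, and the conjugates of $w$ specialize to the roots of $\Phi(\tau,y)$.
The usual inequalities for heights of sums and products give
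\begin{equation}\label{eq-height}
 h(\Phi(\tau,y))\leq\kappa\,(\log X+h(\tau)),\qquad \kappa=N^{O(1)}.
\end{equation}
As the $\phi_i$ are coprime, the left hand side is $D\,h(\tau)$ plus a bounded function of $\tau$. Letting $h(\tau)\to\infty$ shows that $D\leq\kappa$.

Now choose $2D+1$ roots of unity $\tau$ at which \eqref{eq-height} holds. On polynomials $\sum_{i=0}^d\psi_i(t)y^i$ with $\deg\psi_i\leq D$, impose the linear conditions
\[
 \psi_i(\tau)\phi_j(\tau)=\psi_j(\tau)\phi_i(\tau)
\]
for these $\tau$ and all $i,j$. They force $\psi_i\phi_j=\psi_j\phi_i$ identically. Since the $\phi_i$ are coprime and one of them has degree $D$, the solutions are the constant multiples of $\Phi$.
Each non-trivial condition has height at most $\kappa\log X$ by \eqref{eq-height}, and there are $(D+1)(d+1)=N^{O(1)}$ unknowns. Cramer's rule gives $h(\Phi)\leq N^{O(1)}\log X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
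Let $\Phi$ be as in Lemma \ref{lma-res}, and discard the $N^{O(1)}$ zeros of its leading coefficient.
For any other $t$ being counted, a decomposition group at $t$ fixes a root of $\Phi$, and so $\Phi(t,y)$ has a rational root.
Write $t=t_0+Cs$ with $0\leq t_0<C$ and $|s|\leq 2T/C$. The coefficients of $\Phi$ are coprime integers, so they are at most $e^{h(\Phi)}$ in absolute value.
Now apply Lemma \ref{lma-det} to $\Phi(t_0+Cs,y)$, with $H=N^{O(1)}\log X$.
\end{proof}

\section{Application to hyperelliptic Jacobians}\label{sec-app}

Let $U\subset\bb{A}^{n-2}\times\bb{A}^1$ be the locus $\Delta\neq0$, and let $A\to U$ be the family of Jacobians $J_f$. Put $G^0=G\cap\Sp_{2g}(\Zhat)=\prod_l G^0_l$.
The fundamental group of $U(\bb{C})$ is the braid group on $n$ strands. Its standard generators are conjugate, and they act on the homology of a fiber as transvections in primitive vectors.
A'Campo \cite{ACampo} proved that the group they generate is the full preimage of $S_n$ in $\Sp_{2g}(\bb{Z})$. By strong approximation, the geometric monodromy group of $A$ is therefore $G^0$.

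We will often use that the multiplier of $\rho_f$ is the cyclotomic character, and so is surjective. Commutator subgroups of profinite groups are understood to be closed.

\begin{lma}\label{lma-mono}
If $a$ is Morse, then $G_{a,N}=G\bmod N$ for every $N$.
\end{lma}

\begin{proof}
Let $V\subset\bb{C}^{n-2}$ be the Morse locus, and let $U_V$ be the part of $U(\bb{C})$ above it. Then $U_V\to V$ is a locally trivial fibration, and $\pi_1(U_V)$ surjects onto $\pi_1(U(\bb{C}))$.
Since $\Delta_a$ has constant leading coefficient, there is a continuous real function $\sigma(a)$ on $\bb{C}^{n-2}$ that exceeds the absolute values of its roots. This is a section of $U(\bb{C})\to\bb{C}^{n-2}$.
The group $\pi_1(U_V)$ is generated by the fundamental group of a fiber together with $\sigma_*\pi_1(V)$. The latter is trivial in $U(\bb{C})$, because $\bb{C}^{n-2}$ is contractible.
So the geometric monodromy group of a Morse line is $G^0$. Its arithmetic monodromy group lies in $G$ and has surjective multiplier, so it is $G$.
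\end{proof}

Thus Theorem \ref{thm-general}, with $X^n$ in place of both $X$ and $T$, applies to every Morse $a\in\Lambda(X)$ and every subgroup of $G\bmod N$.

\subsection{The odd primes}

We need four known results. In (a) and (b), $l$ is odd, and as always $g\geq 2$.
\begin{enumerate}
 \item[(a)] A closed subgroup of $\Sp_{2g}(\bb{Z}_l)$ that surjects onto $\Sp_{2g}(\bb{F}_l)$ is the whole group \cite{LSTX3}.
 \item[(b)] The group $\Sp_{2g}(\bb{F}_l)$ is perfect. Its proper subgroups have index at least $(l^{2g}-1)/(l-1)$, except that the least index is 27 when $(g,l)=(2,3)$ \cite[Table 5.2.A]{KL}. In all cases the index is at least $27n/5$.
 \item[(c)] Let $l\geq5$. A subgroup of $\GSp_{2g}(\bb{F}_l)$ containing a non-trivial transvection is reducible, or permutes the summands of a decomposition of $\bb{F}_l^{2g}$ into proper non-degenerate subspaces, or contains $\Sp_{2g}(\bb{F}_l)$ \cite[Theorem 1.1]{ADW}.
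 \item[(d)] There are constants $c,\gamma$, depending only on $g$, with the following property. Let $J$ be an abelian variety of dimension $g$ over a number field $k$ of degree at most $g$, with Faltings height at most $h_0$, where $h_0\geq1$. If $l>ch_0^\gamma$, then $J[l]$ is a semisimple $G_k$-module with endomorphism ring $\End_k(J)\otimes\bb{F}_l$ \cite{MW}.
\end{enumerate}
Applying (a) to the commutator subgroup of the image, we see that an odd $l$ is exceptional only if the image on $J_f[l]$ is a proper subgroup of $\GSp_{2g}(\bb{F}_l)$.

A polynomial may have just one nodal prime, so we have to allow $l=p$ in the next lemma.

\begin{lma}\label{lma-trans}
Let $p$ be nodal for $f$, and let $l$ be an odd prime not dividing $e=v_p(\Delta(f))$. Then the Galois image on $J_f[l]$ contains a non-trivial transvection.
\end{lma}

\begin{proof}
Let $k$ be the completion of the maximal unramified extension of $\bb{Q}_p$, and let $\Cal{O}$ be its ring of integers.
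The reduction of the curve is irreducible with a single node, whose local equation is $uv=p^e$. So $J_f$ has semistable reduction of toric rank 1, with component group of order $e$ \cite[Chapter 9]{BLR}.
By the uniformization theorem \cite[Chapter III]{FC}, \cite{Ray}, we have $J_f(\overline k)=W(\overline k)/q^{\bb{Z}}$ as Galois modules.
Here $W$ is an extension of an abelian scheme over $\Cal{O}$ by $\bb{G}_m$, and $q=q_0p^e$ with $q_0\in W(\Cal{O})$ and $p^e\in\bb{G}_m(k)$.

Choose $q_1$ with $q_1^l=q_0$. Then $J_f[l]$ is generated by the hyperplane $W[l]$, which contains $\mu_l$, and by the class of $q_1p^{e/l}$.
Let $L=k(W[l],q_1)$. An element of $\Gal(\overline k/L)$ that moves $p^{1/l}$ fixes $W[l]$, and multiplies the last generator by a primitive $l$-th root of unity. It is therefore a non-trivial transvection.
It remains to show that $p^{1/l}\notin L$.

The field $L$ is generated by the $l$-torsion of the 1-motive $[\bb{Z}\to W]$, $1\mapsto q_0$. This 1-motive is defined over $\Cal{O}$, so its $l$-torsion is a finite flat group scheme over $\Cal{O}$ killed by $l$.
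If $l\neq p$ the group scheme is \'etale, and $L=k$.
If $l=p$, Fontaine's bound \cite{Fon} says that the different of $L/k$ has $p$-adic valuation less than $1+1/(p-1)$. The different of $k(p^{1/p})/k$ has valuation $2-1/p$, which is larger when $p\geq 3$.
\end{proof}

\begin{lma}\label{lma-bound}
Suppose that $f\in\Cal{P}(X)$ has a nodal prime and that $3$ is not exceptional for $f$. Then every exceptional prime of $f$ satisfies $l\ll(\log X)^{O(1)}$.
\end{lma}

\begin{proof}
Only scalars commute with an open subgroup of $\GSp_{2g}(\bb{Z}_3)$, so $\End_{\Qbar}(J_f)=\bb{Z}$.
The moduli point of $J_f$ has height $O(\log X)$, and hence the Faltings height of $J_f$ is $O(\log X)$ \cite[\S3]{Fal}. Also $v_p(\Delta(f))\ll\log X$ for every $p$.

Let $l\geq5$ be larger than a suitable constant times a fixed power of $\log X$. By Lemma \ref{lma-trans}, the image on $J_f[l]$ contains a transvection.
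By (d), $J_f[l]$ is irreducible over every number field of degree at most $g$. This excludes the first two cases of (c), since a decomposition as in (c) has at most $g$ summands.
So the image contains $\Sp_{2g}(\bb{F}_l)$, and $l$ is not exceptional.
\end{proof}

\begin{thm}\label{thm-odd}
The number of $f\in\Cal{P}(X)$ with an odd exceptional prime is $O(X^{m-\frac{22}{27}+\eps})$.
\end{thm}

\begin{proof}
By Lemmas \ref{lma-morse} and \ref{lma-nodal} we may assume that $a$ is Morse and that $f=F_a+t$ has a nodal prime.
Then $f$ has an odd exceptional prime $l\ll(\log X)^{O(1)}$: either 3 is one, or Lemma \ref{lma-bound} applies.
The image on $J_f[l]$ lies in a maximal subgroup $M$ of $\GSp_{2g}(\bb{F}_l)$ with surjective multiplier.
The index of $M$ equals the index of $M\cap\Sp_{2g}(\bb{F}_l)$ in $\Sp_{2g}(\bb{F}_l)$, so it is at least $27n/5$ by (b).
By Theorem \ref{thm-general} with $C=1$, for given $a$, $l$ and $M$ there are $O(X^{5/27+\eps})$ values of $t$.

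A finite group $\Gamma$ has $O(|\Gamma|^{3/2})$ maximal subgroups \cite{LPS}, so there are $O(X^\eps)$ pairs $(l,M)$. There are $O(X^{m-1})$ values of $a$, and the result follows.
\end{proof}

\subsection{The prime 2}

Let $F_{20}\subset S_5$ be the Frobenius group of order 20. Let $\Cal{K}$ be the set of fields $K$ of degree $n$, with no subfield other than $\bb{Q}$ and $K$, for which one of the following holds:
\begin{enumerate}
 \item $\disc K$ is a square times $\pm1$ or $\pm2$;
 \item $n=5$, and the Galois group of the normal closure of $K$ lies in a conjugate of $F_{20}$.
\end{enumerate}

\begin{lma}\label{lma-two}
Suppose that $2$ is exceptional for $f$. Then $f$ has a rational root, or $K_f\in\Cal{K}$, or the $2$-adic image lies in a maximal open subgroup of $G_2$ of index at least $2n$.
\end{lma}

\begin{proof}
The maximal subgroups of $S_n$ of index less than $2n$ are $S_{n-1}$, $A_n$, and $F_{20}$ when $n=5$.
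Indeed, the other intransitive ones have index at least $\binom n2\geq 2n$. As $n$ is odd, transitive imprimitive ones occur only for $n\geq 9$, and they have index at least $\binom{n-1}2\geq2n$.
By Bochert's theorem \cite[Theorem 3.3B]{DM}, a primitive one other than $A_n$ has index at least $(g+1)!$, which exceeds $2n$ when $n\geq7$.

Assume that the first and third alternatives fail. Then the Galois group of $f$ is primitive, so $f$ is irreducible and $K_f$ has no intermediate fields.
Let $M$ be a maximal open subgroup of $G_2$ containing the image. Its index is less than $2n$. Let $N_2$ be the kernel of $G_2\to S_n$, which is a pro-2 group.
If $M\supset N_2$, then $M$ is the preimage of $A_n$ or of a conjugate of $F_{20}$, and so $K_f\in\Cal{K}$.

Suppose that $M\not\supset N_2$. Then $G_2$ acts primitively on $G_2/M$, and $N_2$ maps to a non-trivial normal 2-subgroup of this permutation group.
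So the action is of affine type: $G_2/M\cong\bb{F}_2^k$, and the linear part acts irreducibly. A normal 2-subgroup acts trivially on an irreducible module in characteristic 2, so the linear part is a quotient of $S_n$.
If $k\geq 2$ this quotient has order greater than 2, so it is $S_n$. Then $S_n$ embeds in $\GL_k(\bb{F}_2)$ with $2^k<2n$.
For $n=5,7$ this is impossible, because $k\leq3$ and $5\nmid|\GL_3(\bb{F}_2)|$. For $n\geq 9$ it is impossible, because $n!>2^{(\log_2 2n)^2}>2^{k^2}$.

Hence $k=1$, and $M$ is the kernel of a quadratic character $\chi$ of $G_2$. The multiplier is surjective on $M$, so $\chi$ is non-trivial on $G_2^0$.
The group $G_2^0$ is topologically generated by conjugate elements, so its only non-trivial quadratic character is the sign character of $S_n$.
Therefore $\chi$ is the sign character times a character of the multiplier of order at most 2. This gives $\sqrt{\Delta(f)}\in\bb{Q}(\mu_8)$, so again $K_f\in\Cal{K}$.
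\end{proof}

\begin{thm}\label{thm-two}
The number of $f\in\Cal{P}(X)$ that have no rational root and for which $2$ is exceptional is $O(X^{m-\frac12+\eps})$.
\end{thm}

\begin{proof}
The compact 2-adic Lie group $G_2$ has open Frattini subgroup \cite[\S10.6]{Serre}. So it has finitely many maximal open subgroups, and they are all defined modulo one fixed power of 2.
By Theorem \ref{thm-general}, those of index at least $2n$ account for $O(X^{1/2+\eps})$ points on each Morse line. With Lemma \ref{lma-morse}, this gives $O(X^{m-1/2+\eps})$ polynomials.

By Lemma \ref{lma-two} and Theorem \ref{thm-sieve}, it remains to check that $\Cal{K}$ has Property \ref{prty}. Part (i) holds by definition.
For (ii), let $p>n$. If $K$ is of the first kind, then $v_p(\disc K)$ is even. If $K$ is of the second kind, then $v_p(\disc K)=1$ would require inertia to be generated by a transposition, and $F_{20}$ contains none.
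For (iii), suppose that $K_f\in\Cal{K}$. Then the image of $\rho_f$ modulo 8 lies in the kernel of one of the four characters $\chi$ described in the last proof, or in a conjugate of the preimage of $F_{20}$.
Each of these subgroups has index at least 2, so (iii) follows from Theorem \ref{thm-general}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ has a rational root, then its Galois group is not $S_n$, so 2 is exceptional. These $f$ are counted by Lemma \ref{lma-root}.
By Theorems \ref{thm-odd} and \ref{thm-two}, there are $O(X^{m-1/2+\eps})$ other members of $E(X)$. The statement about odd primes is Theorem \ref{thm-odd}.
\end{proof}

For the corollary we must pass from the $l$-adic images to the adelic one. That 2 is the least possible index in this family is shown in \cite{LSTX2}; the argument is short, so we include it.

\begin{lma}\label{lma-adelic}
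We have $[G:\rho_f(G_\bb{Q})]\geq 2$, with equality if $f$ has no exceptional prime.
\end{lma}

\begin{proof}
Let $H=\rho_f(G_\bb{Q})$. By the Kronecker--Weber theorem, $H\cap G^0=[H,H]$. Hence $[G:H]=[G^0:[H,H]]$.

For odd $l$, the group $G^0_l$ is perfect by (a) and (b), so $[G_l,G_l]=G_l^0$.
The abelian group $G^0_2/[G_2,G_2]$ is topologically generated by the class of a single transvection, in a primitive vector $e_1$.
Complete $e_1$ to a symplectic basis. The matrix $\operatorname{diag}(I_g,-I_g)$ lies in $G_2$ and conjugates this transvection to its inverse. So the quotient has order at most 2, and the sign character shows that its order is 2.
Thus $[G^0:[G,G]]=2$, which proves the inequality.

If no prime is exceptional, then $[H,H]$ surjects onto each $[G_l,G_l]$. For odd $l$, the only finite simple quotient of this group is $\PSp_{2g}(\bb{F}_l)$, which is not an alternating group.
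For $l=2$, the only possible ones are $\bb{Z}/2\bb{Z}$ and $A_n$. No two factors have a finite simple quotient in common, so $[H,H]=[G,G]$ by Goursat's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
A rational root of $f$ gives a rational point of order 2 on $J_f$, and it puts the image modulo 2 inside $S_{n-1}$. So it implies each of the four conditions.
Each condition in turn implies that $f$ has an exceptional prime. This is clear for (1) and (4). For (2) it is Lemma \ref{lma-adelic}. For (3) it holds because $G\bmod l$ fixes no non-zero vector; when $l=2$, the module is the set of even subsets of the $n$ roots, and $n$ is odd.
So each of the four sets lies between the set of $f\in B(X)$ with a rational root and the set $E(X)$. Lemma \ref{lma-root} and Theorem \ref{main} complete the proof.
\end{proof}

\appendix
\section{List of notation}\label{notation}

\begin{center}
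\begin{tabular}{ll}
$n$, $m$ & $2g+1$ and $g(2g+1)$\\
$\Cal{P}(X)$ & separable $f=x^n+a_2x^{n-2}+\cdots+a_n\in\bb{Z}[x]$ with $|a_i|\leq X^i$\\
$B(X)$ & the minimal members of $\Cal{P}(X)$\\
$E(X)$ & the members of $B(X)$ with an exceptional prime\\
$\Lambda(X)$ & integer vectors $a=(a_2,\ldots,a_{n-1})$ with $|a_i|\leq X^i$\\
$F_a$ & the polynomial $f$ without its constant term $t$\\
$\Delta_a(t)$, $\DD(a)$ & the discriminant of $F_a+t$, and the discriminant of $\Delta_a$\\
$K_f$, $J_f$ & the field $\bb{Q}[x]/(f)$, and the Jacobian of $y^2=f(x)$\\
$\rho_f$ & the Galois representation on the torsion of $J_f$\\
$G$, $G^0$ & the preimages of $S_n$ in $\GSp_{2g}(\Zhat)$ and $\Sp_{2g}(\Zhat)$\\
$G_l$, $G^0_l$ & their $l$-adic factors\\
$G_{a,N}$ & the Galois group of the $N$-torsion over the line $\{a\}\times\bb{A}^1$\\
$v_g$ & the volume of the region $\Omega$ in Theorem \ref{main}
\end{tabular}
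\end{center}

\end{document}
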